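\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Es}{\mathfrak{S}}
\newcommand{\Em}{\mathfrak{M}}
\newcommand{\uM}{\underline{\mathfrak{M}}}
\newcommand{\oh}{\mathcal{O}}
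\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Mst}{\mathcal{M}_{\st}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\spf}{\operatorname{Spf}}
\newcommand{\RepBK}{\mathsf{Rep}^{\mathrm{BK}}(G_\infty)}
\newcommand{\SDst}{\mathsf{Mod}(S)^{\varphi,N}_{r,\log}}
\newcommand{\SDcr}{\mathsf{Mod}(S)^{\varphi,N}_{r}}

\title[Exactness of Breuil--Kisin functors by reduction modulo $p$]{Exactness of Breuil--Kisin functors\\ by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field. \v{C}oupek, Gazaki and Marmora proved that a semistable extension of $\ZZ_p$ by a $G_K$-lattice with non-negative Hodge--Tate weights stays exact on passing to Breuil--Kisin modules. They deduced the same for prismatic $F$-crystals and for strongly divisible modules, and so described integral Bloch--Kato Selmer groups as $\Ext^1$ groups. We give a short proof of these theorems. Apart from the classification results that define the functors, it rests on one application of Nakayama's lemma modulo $p$. The argument applies directly to strongly divisible modules, without comparing them to Breuil--Kisin modules.
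\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a $p$-adic field with absolute Galois group $G_K$. By a lattice we mean a finite free $\ZZ_p$-module $T$ with a continuous $G_K$-action. The words crystalline, semistable and Hodge--Tate weight refer to $T[1/p]$, and $\ZZ_p(1)$ has weight $1$. The local Selmer group $H^1_f(K,T)$ that Bloch and Kato \cite{BK} attach to a crystalline lattice $T$ classifies the extensions
\begin{equation}\tag{$\tau$}\label{tau}
0\longrightarrow T\xrightarrow{\ f\ } L\xrightarrow{\ g\ }\ZZ_p\longrightarrow 0
\end{equation}
in which $L$ is crystalline. Likewise, for semistable $T$, the group $H^1_{\st}(K,T)$ classifies those in which $L$ is semistable.

Integral $p$-adic Hodge theory replaces lattices by modules with a Frobenius, and one would like to compute these groups in terms of such modules. The obstacle is that the functors from lattices to modules are not exact. \v{C}oupek, Gazaki and Marmora \cite{CGM} discovered that they do preserve the exactness of \eqref{tau} when the weights are non-negative. We give a simpler proof of this result in its three forms, which are Theorems A, B and C of \cite{CGM}. The first concerns the functor $D_{\Prism}$ of Bhatt and Scholze.

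\begin{introtheorem}[Theorem~\ref{thm:prism}]\label{A}
Let $T$ be a crystalline lattice with non-negative Hodge--Tate weights. For every crystalline extension \eqref{tau}, the sequence of prismatic $F$-crystals
\begin{equation}\tag{$\delta$}\label{delta}
0\longrightarrow D_{\Prism}(T)\longrightarrow D_{\Prism}(L)\longrightarrow\oh_{\Prism}\longrightarrow 0
\end{equation}
is exact. Hence $H^1_f(K,T)\simeq\Ext^1(\oh_{\Prism},D_{\Prism}(T))$, naturally in $T$.
\end{introtheorem}

Exactness can be tested on the Breuil--Kisin prism, so the main statement is the following one about Kisin's functor $\uM$.

\begin{introtheorem}[Theorem~\ref{thm:kisin}]\label{B}
For every semistable extension \eqref{tau} with non-negative Hodge--Tate weights, the sequence of Breuil--Kisin modules
\begin{equation}\tag{$\mu$}\label{mu}
0\longrightarrow\uM(T)\xrightarrow{\ \alpha\ }\uM(L)\xrightarrow{\ \beta\ }\Es\longrightarrow 0
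\end{equation}
is exact.
\end{introtheorem}

For small weights there is also a functor $\Mst$ to the category $\SDst$ of strongly divisible modules, whose crystalline part is denoted by $\SDcr$.

\begin{introtheorem}[Theorem~\ref{thm:breuil}]\label{C}
Let $0\le r<p-1$, and let $T$ be a semistable lattice with Hodge--Tate weights in $[0,r]$. For every semistable extension \eqref{tau}, the sequence of strongly divisible modules
\begin{equation}\tag{$\sigma$}\label{sigma}
0\longrightarrow\Mst(T)\longrightarrow\Mst(L)\longrightarrow\mathbf 1\longrightarrow 0
\end{equation}
is exact. Hence, naturally in $T$,
\begin{enumerate}
\item $H^1_{\st}(K,T)\simeq\Ext^1_{\SDst}(\mathbf 1,\Mst(T))$;
\item $H^1_f(K,T)\simeq\Ext^1_{\SDcr}(\mathbf 1,\Mst(T))$ if $T$ is crystalline.
\end{enumerate}
\end{introtheorem}

Here is the argument for Theorem~\ref{B}. Recall that $\Es=W(k)[[u]]$, where $k$ is the residue field of $K$, and that $\varphi(u)=u^p$. The map $g$ is not divisible by $p$, so neither is $\beta$. The image of $\beta$ modulo $p$ is therefore a nonzero ideal $(u^a)$ of $k[[u]]$. The condition on the weights gives $(u^a)\subseteq(u^{pa})$. Thus $a=0$, and $\beta$ is surjective. Its kernel is then a free Breuil--Kisin module with realization $T$, so it is $\uM(T)$.

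\begin{remark*}
We compare this with earlier work.
\begin{enumerate}
\item The proof in \cite{CGM} takes place in the abelian category of all, possibly non-free, Breuil--Kisin modules. The structure theorem \cite[Proposition~4.3]{BMS} is used to show that \eqref{mu} has cohomology of finite length. Left exactness, due originally to Liu \cite[Lemma~2.19]{Liu12}, is deduced by extending across the closed point of $\operatorname{Spec}\Es$ \cite[Proposition~3.4]{CGM}. Finally, the ideals $J$ with $J\subseteq\Es\varphi(J)$ are classified by specializing to the rings $W(k)[p^{1/N}]$ \cite[Lemma~3.5]{CGM}. We need none of these three steps. Reducing modulo $p$ removes the third, and proving surjectivity first removes the other two.

\item In \cite{CGM}, Theorem~\ref{C} is deduced from Theorem~\ref{B} through the comparison functor of \cite{CL} and its compatibility with Galois realizations. The statements on $\Ext^1$ also use exactness of the realization, which is proved there by d\'evissage to torsion modules. We argue directly over Breuil's ring $S$, and we note that exactness of the realization is formal (Lemma~\ref{lem:formal}).

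\item Two ideas are taken from \cite{CGM}: that the image $J$ of $\beta$ satisfies $J\subseteq\Es\varphi(J)$, and the passage from Theorem~\ref{B} to Theorem~\ref{A}. Comparing a valuation with that of its Frobenius image is a classical device, familiar from Raynaud's bound $e<p-1$ \cite{Ray}. The constructions of multiplicative parts and \'etale quotients by Kisin \cite[Proposition~1.2.11]{Kis09} and Gao \cite{Gao} are close in spirit to our argument, although we do not use them.

\item Since \cite{CGM} appeared, Du and Zhao \cite{DZ} have applied the exactness theorem to prismatic Herr complexes. Min \cite{Min}, also starting from the left exact sequence \eqref{mu}, has bounded the exponent of the cokernel of $\Ext^1(\oh_{\Prism},D_{\Prism}(T))\to H^1_f(K,T)$ for arbitrary weights.
\end{enumerate}
\end{remark*}

\subsection*{Outline}
Section~\ref{sec:background} states the theorems of Kisin, Liu and Bhatt--Scholze that define the three functors, and records a formal lemma on $\Ext^1$. Section~\ref{sec:exactness} proves Theorems~\ref{B}, \ref{C} and \ref{A}, in that order.

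\section{Background and preliminaries}\label{sec:background}

\subsection{The coefficient rings}\label{subsec:rings}

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K/W[1/p]$ be totally ramified of degree $e$. Fix a uniformizer $\pi$ with minimal polynomial $E=E(u)\in W[u]$, and a compatible system $\underline\pi=(\pi^{1/p^n})_n$ in $\overline K$. Let $G_\infty\subseteq G_K$ be the subgroup fixing this system, and let $\CC_K$ be the completion of $\overline K$.

The ring $\Es=W[[u]]$ has an endomorphism $\varphi$ extending the Frobenius of $W$, with $\varphi(u)=u^p$. We embed $\Es$ in $W(\CC_K^\flat)$ by $u\mapsto[\underline\pi]$. The image of $E$ is a unit.

The ring $S$, needed only for Theorem~\ref{C}, is the $p$-adic completion of $W[u][\gamma_n:n\geq1]$, where $\gamma_n=E^n/n!$. It carries the endomorphism $\varphi$ given by the same rule, and the continuous $W$-linear derivation $N$ with $N(u)=-u$. We write $\Fil^rS$ for the closure of the ideal generated by the $\gamma_n$ with $n\ge r$, and $c_1$ for the unit $\varphi(E)/p$.

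Both $\Es$ and $S$ are $p$-torsion free local rings with residue field $k$, and in both $\varphi(x)\equiv x^p \pmod p$. This is clear for $\Es$. For $S$, observe that when $n\geq 1$ the elements
\[
\gamma_n^p=\frac{(pn)!}{(n!)^p}\,\gamma_{pn}\qquad\text{and}\qquad\varphi(\gamma_n)=\frac{p^n}{n!}\,c_1^n
\]
lie in $pS$, and that $u^e\equiv\gamma_1\pmod p$. So the generators $u,\gamma_1,\gamma_2,\dots$ of the $k$-algebra $S/p$ are nilpotent, and $\varphi$ raises each of them to the $p$-th power. Since $S$ is $p$-adically complete, the claims follow.

\subsection{Kisin modules and Galois lattices}

\begin{definition}
A \emph{Kisin module} (or Breuil--Kisin module) is a finite free $\Es$-module $\Em$ with an $\Es$-linear isomorphism $(\varphi^*\Em)[1/E]\xrightarrow{\sim}\Em[1/E]$. We write $\varphi_{\Em}\colon\Em\to\Em[1/E]$ for the resulting semilinear map. Morphisms are the $\Es$-linear maps compatible with it. The \emph{\'etale realization} of $\Em$ is the $\ZZ_p[G_\infty]$-module
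\[
T_{\Es}(\Em)=\bigl(\Em\otimes_{\Es}W(\CC_K^\flat)\bigr)^{\varphi=1}.
\]
The essential image of $T_{\Es}$ is denoted by $\RepBK$.
\end{definition}

\begin{theorem}[Kisin]\label{thm:inputK}\leavevmode
\begin{enumerate}
\item The functor $T_{\Es}$ is fully faithful. It thus has a quasi-inverse $\uM$ defined on $\RepBK$, with $\uM(\ZZ_p)=\Es$.
\item The restriction to $G_\infty$ of a semistable lattice $L$ lies in $\RepBK$. If the Hodge--Tate weights of $L$ are non-negative, then $\Em=\uM(L)$ satisfies
\begin{equation}\tag{$*$}\label{star}
\Em\subseteq\Es\cdot\varphi_{\Em}(\Em)\quad\text{inside }\Em[1/E].
\end{equation}
\end{enumerate}
\end{theorem}

For (1), see \cite[Proposition~2.1.12]{Kis06} or \cite[\S7]{BS}. For (2), see \cite[Corollary~1.3.15, Proposition~2.1.5, Lemma~2.1.15]{Kis06}. Kisin's conventions are contravariant. To a lattice $L$ with non-negative weights he attaches the dual of $\Em$, whose Frobenius matrix $P$ has entries in $\Es$. The Frobenius matrix of $\Em$ is then ${}^tP^{-1}$, and \eqref{star} simply says that $P$ is integral. Other weights are reached by twisting: multiplying $\varphi_{\Em}$ by $(pE/E(0))^s$ replaces $T_{\Es}(\Em)$ by $T_{\Es}(\Em)(-s)$.

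\subsection{Strongly divisible modules and Galois lattices}

Fix $0\le r<p-1$, and put $\varphi_r=p^{-r}\varphi$ on $\Fil^rS$. The following notion is due to Breuil \cite{Bre}.

\begin{definition}\label{def:SD}
An object of $\SDst$, called a \emph{strongly divisible module}, is a quadruple $(M,\Fil^rM,\varphi_r,N)$ with the following properties.
\begin{enumerate}
\item[(a)] $M$ is a finite free $S$-module, $\Fil^rM$ is a submodule containing $\Fil^rS\cdot M$, and $M/\Fil^rM$ is $p$-torsion free.
\item[(b)] $\varphi_r\colon\Fil^rM\to M$ is $\varphi$-semilinear, and $\varphi_r(sm)=c_1^{-r}\varphi_r(s)\varphi_r(E^rm)$ for $s\in\Fil^rS$ and $m\in M$.
\item[(c)] $N\colon M\to M$ is additive and satisfies the Leibniz rule over $(S,N)$. The operator $EN$ preserves $\Fil^rM$, and $\varphi_r\circ EN=c_1N\circ\varphi_r$ on $\Fil^rM$.
\item[(d)] $\varphi_r(\Fil^rM)$ generates $M$ over $S$.
\end{enumerate}
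Morphisms are the $S$-linear maps respecting $\Fil^r$, $\varphi_r$ and $N$. A short sequence is \emph{exact} if it is exact both on the underlying modules and on $\Fil^r$. We write $\mathbf 1$ for the object $(S,S,\varphi,N)$.
\end{definition}

Let $T^\star_{\st}(M)$ be the $G_K$-module of $S$-linear maps from $M$ to the period ring $\widehat A_{\st}$ that respect $\Fil^r$, $\varphi_r$ and $N$. Its covariant version is $T_{\st}(M)=\Hom_{\ZZ_p}(T^\star_{\st}(M),\ZZ_p(r))$. As $T^\star_{\st}(\mathbf 1)=(\Fil^rA_{\cris})^{\varphi_r=1}=\ZZ_p(r)$, we have $T_{\st}(\mathbf 1)=\ZZ_p$.

\begin{theorem}[{Liu \cite[Theorem~2.3.5]{Liu08}}]\label{thm:inputL}
The functor $T_{\st}$ is an equivalence from $\SDst$ to the category of semistable lattices with Hodge--Tate weights in $[0,r]$.
\end{theorem}

For $p=2$ only $r=0$ occurs, which is the classical case of unramified lattices. Let $\Mst$ be a quasi-inverse with $\Mst(\ZZ_p)=\mathbf 1$. Let $\SDcr$ be the full subcategory corresponding to crystalline lattices. By \cite[Corollary~2.3.5]{IM}, it is cut out by the condition $N(M)\subseteq uM$.

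\subsection{Prismatic $F$-crystals and Galois lattices}

A \emph{prismatic $F$-crystal} is a vector bundle $\mathcal E$ on the absolute prismatic site of $\spf\oh_K$ with an isomorphism $(\varphi^*\mathcal E)[1/\mathcal I_{\Prism}]\simeq\mathcal E[1/\mathcal I_{\Prism}]$. A sequence of $F$-crystals is exact if it is so as a sequence of sheaves. The pair $(\Es,(E))$ is an object of the site, and the value $\mathcal E(\Es)$ is a Kisin module.

\begin{theorem}[{Bhatt--Scholze \cite[Theorem~1.2, \S7, Example~2.6(1)]{BS}}]\label{thm:inputBS}\leavevmode
\begin{enumerate}
\item \'Etale realization is an equivalence from prismatic $F$-crystals to crystalline lattices. Its quasi-inverse $D_{\Prism}$ satisfies $D_{\Prism}(\ZZ_p)=\oh_{\Prism}$, and $D_{\Prism}(T)(\Es)\simeq\uM(T)$ naturally in $T$.
\item Every prism of the site has a cover by a prism that receives a map from $(\Es,(E))$ over $\oh_K$.
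\end{enumerate}
\end{theorem}

\subsection{From exactness to Selmer groups}

Let $\mathcal R$ be the category of crystalline (resp.\ semistable) lattices, either with arbitrary weights or with weights in $[0,r]$. In \eqref{tau}, the weights of $L$ are those of $T$ together with $0$. Hence for $T\in\mathcal R$ the group $\Ext^1_{\mathcal R}(\ZZ_p,T)$ is $H^1_f(K,T)$ (resp.\ $H^1_{\st}(K,T)$).

\begin{lemma}\label{lem:formal}
Let $\mathcal C$ be an exact category, and let $F\colon\mathcal C\to\mathcal R$ be an equivalence of categories with quasi-inverse $D$. Then $F$ is exact. If $D$ preserves the exactness of every extension of $\ZZ_p$ by $T$ in $\mathcal R$, then the natural homomorphism
\[
\Ext^1_{\mathcal C}(D(\ZZ_p),D(T))\longrightarrow\Ext^1_{\mathcal R}(\ZZ_p,T)
\]
induced by $F$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $T_1\xrightarrow{i}T_2\xrightarrow{q}T_3$ be the image under $F$ of a short exact sequence. Since $F$ is an equivalence, $i$ is a kernel of $q$ and $q$ is a cokernel of $i$ in $\mathcal R$. The category $\mathcal R$ is closed under $G_K$-stable submodules, so it contains the usual kernel and image of $q$. It follows first that $T_1=\Ker q$, and then that $T_3=T_2/T_1$. Thus $F$ is exact. Under the stated hypothesis, applying $D$ to extensions gives an inverse to the homomorphism.
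\end{proof}

\section{Proofs of exactness}\label{sec:exactness}

\subsection{Extensions of Kisin modules}

\begin{lemma}\label{lem:nak}
Let $(A,\mathfrak m)$ be a local ring with an endomorphism $\varphi$ such that $\varphi(x)\equiv x^p\pmod p$ for all $x$. If a finitely generated ideal $J$ satisfies $J\subseteq A\varphi(J)$, then $J=A$ or $J\subseteq pA$.
\end{lemma}

\begin{proof}
If $J\subseteq\mathfrak m$, its image $\overline J$ in $A/p$ satisfies $\overline J\subseteq\overline J^{\,p}\subseteq\mathfrak m\overline J$. So $\overline J=0$ by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm:kisin}
Let \eqref{tau} be a short exact sequence in $\RepBK$ such that $\Em=\uM(L)$ satisfies \eqref{star}. Then \eqref{mu} is exact. In particular, by Theorem~\ref{thm:inputK}(2), this holds for semistable extensions with non-negative Hodge--Tate weights.
\end{theorem}

\begin{proof}
Let $J=\beta(\Em)$, an ideal of $\Es$. Applying $\beta$ to \eqref{star} gives $J\subseteq\Es\varphi(J)$. If $J\subseteq p\Es$, then $\beta/p$ is a morphism of Kisin modules, and $g=p\,T_{\Es}(\beta/p)$ is not surjective, a contradiction. So $J=\Es$ by Lemma~\ref{lem:nak}.

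Put $\Em'=\Ker\beta$. The sequence $0\to\Em'\to\Em\to\Es\to0$ is now split exact as a sequence of $\Es$-modules. Hence $\Em'$ is finite free, and the sequence stays exact after any base change. In particular, the Frobenius isomorphisms of $\Em$ and $\Es$ induce an isomorphism $(\varphi^*\Em')[1/E]\simeq\Em'[1/E]$, so $\Em'$ is a Kisin module. Tensoring with $W(\CC_K^\flat)$ and taking $\varphi$-invariants gives $T_{\Es}(\Em')=\Ker g=T$. By full faithfulness of $T_{\Es}$, the map $\alpha$ identifies $\uM(T)$ with $\Em'$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:kisin} includes the version for $G_\infty$-representations in \cite[Theorem~3.6]{CGM}. That version uses the twisted functor $L\mapsto\uM(L(-r))$ and assumes that the resulting modules have height $\le r$. The twist only multiplies Frobenius by a unit times $E^r$, so it does not affect exactness. The height condition gives $E^r\Em\subseteq\Es\cdot E^r\varphi_{\Em}(\Em)$, which is \eqref{star}.
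\end{remark}

\subsection{Extensions of strongly divisible modules}

Over $S$, axiom (d) of Definition~\ref{def:SD} plays the role of \eqref{star}. Here it matters that we prove surjectivity first, because $\Mst$ is not left exact in general \cite[Corollary~3.3]{CGM}.

\begin{theorem}\label{thm:breuil}
Let $0\le r<p-1$, and let $T$ be a semistable lattice with Hodge--Tate weights in $[0,r]$. Then \eqref{sigma} is exact for every semistable extension \eqref{tau}, and $T_{\st}$ induces the isomorphisms \textup{(1)} and \textup{(2)} of Theorem~\ref{C}.
\end{theorem}

\begin{proof}
Put $M=\Mst(L)$ and $\beta=\Mst(g)\colon M\to\mathbf 1$. The ideal $J=\beta(M)$ of $S$ is finitely generated, and axiom (d) gives
\[
J=S\varphi\bigl(\beta(\Fil^rM)\bigr)\subseteq S\varphi(J).
\]
If $J\subseteq pS$, then $\beta/p$ is a morphism, because $S$ is $p$-torsion free and $\Fil^r\mathbf 1=S$. This would make $g$ divisible by $p$. So $J=S$ by Lemma~\ref{lem:nak}. Since $\varphi$ preserves the maximal ideal of $S$, the displayed equality forces $\beta(\Fil^rM)=S$. Choose $x\in\Fil^rM$ with $\beta(x)=1$.

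Put $M'=\Ker\beta$ and $\Fil^rM'=M'\cap\Fil^rM$. Then
\[
M=M'\oplus Sx,\qquad\Fil^rM=\Fil^rM'\oplus Sx.
\]
Thus $M'$ is finite free and $M'/\Fil^rM'\simeq M/\Fil^rM$. As $\beta$ commutes with $\varphi_r$ and $N$, these restrict to maps $\Fil^rM'\to M'$ and $M'\to M'$, and $M'$ inherits axioms (a)--(c). By axiom (d) for $M$, any $m\in M'$ can be written as $m'+s\varphi_r(x)$ with $m'\in S\varphi_r(\Fil^rM')$ and $s\in S$. Applying $\beta$ gives $s=0$, since $\beta(\varphi_r(x))=\varphi(1)=1$. So $M'$ satisfies (d) as well.

Therefore $0\to M'\to M\to\mathbf 1\to0$ is a short exact sequence in $\SDst$, and $M'\to M$ is a kernel of $\beta$. So is $\Mst(f)$, because an equivalence preserves kernels. Hence this sequence is isomorphic to \eqref{sigma}. The two isomorphisms follow from Lemma~\ref{lem:formal}, applied to $\SDst$ and to $\SDcr$.
\end{proof}

\subsection{Extensions of prismatic $F$-crystals}

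\begin{theorem}\label{thm:prism}
Let $T$ be a crystalline lattice with non-negative Hodge--Tate weights. Then \eqref{delta} is exact for every crystalline extension \eqref{tau}, and \'etale realization induces an isomorphism $\Ext^1(\oh_{\Prism},D_{\Prism}(T))\simeq H^1_f(K,T)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:inputBS}(1), the value of \eqref{delta} on $(\Es,(E))$ is \eqref{mu}. By Theorem~\ref{thm:kisin}, this is a split exact sequence of $\Es$-modules. The value of \eqref{delta} on any prism receiving a map from $(\Es,(E))$ is a base change of \eqref{mu}, so it is exact too. By Theorem~\ref{thm:inputBS}(2), the sequence of sheaves \eqref{delta} is locally exact, hence exact. The last assertion follows from Lemma~\ref{lem:formal}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:kisin} yields two complements.
\begin{enumerate}
\item It also gives exactness on the Nygaard filtration \cite[Theorem~A.2]{CGM}, from which the statement for $F$-gauges is deduced in that paper. Write $\widetilde{\Em}=\Es\varphi_{\Em}(\Em)\simeq\varphi^*\Em$, so that the filtration is $\widetilde{\Em}\cap E^i\Em$ for $i\in\ZZ$. Choose $x\in\Em$ with $\beta(x)=1$. By \eqref{star} we have $x\in\widetilde{\Em}$. Hence $\Em=\Em'\oplus\Es x$ and $\widetilde{\Em}=\widetilde{\Em'}\oplus\Es x$, and every step of the filtration splits accordingly.

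\item Theorems~\ref{A} and \ref{B} remain true for Hodge--Tate weights $\ge-h$, provided that $0\leq eh<p-1$. Indeed, after twisting, \eqref{star} becomes $E^h\Em\subseteq\Es\varphi_{\Em}(\Em)$, so $E^hJ\subseteq\Es\varphi(J)$. As before, the image of $J$ in $k[[u]]$ is a nonzero ideal $(u^a)$. The inclusion gives $eh+a\ge pa$, whence $a=0$, and the rest of the argument is unchanged. Exactness can fail when $eh=p-1$, as \cite[Example~3.1]{CGM} shows with $h=1$.
\end{enumerate}
\end{remark}

\end{document}
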